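# Bell violations of stabilizer states with four and five players

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the advantage that a shared stabilizer state gives in XOR games with a fixed number of players. Briët, Buhrman, Lee and Vidick proved that it is at most a universal factor for three players. We show that no such bound holds for five or more: for every prime $p$, a random CSS state of $p$-level qudits gives five players an advantage that is a positive power of the dimension. When two of these players are merged, the same state gives a bounded advantage on average. The upper bound follows from a new multilinear Grothendieck inequality for linear codes, which also covers all Reed–Solomon states for any number of players. The lower bound uses the polynomial Freiman–Ruzsa theorem.

*Keywords:* XOR games, Bell inequalities, stabilizer states, Grothendieck inequalities, random codes.

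## 1. Introduction

Let $k\ge2$ and let $Q_1,\dots,Q_k$ be finite sets of questions. A $k$-player XOR game, or correlation Bell inequality, is a non-zero function $G:Q_1\times\dots\times Q_k\to\mathbb R$. Its classical bias is
$$\beta(G)=\max_{u_i:Q_i\to\{\pm1\}}\Big|\sum_qG(q)\,u_1(q_1)\cdots u_k(q_k)\Big|.$$
Players who share a unit vector $\psi\in\mathcal H_1\otimes\dots\otimes\mathcal H_k$ can produce the correlations
$$\gamma(q)=\big\langle\psi,\big(O_1(q_1)\otimes\dots\otimes O_k(q_k)\big)\psi\big\rangle,\tag{1.1}$$
where the $O_i(q_i)$ are Hermitian contractions. Let $\beta_\psi(G)$ be the maximum of $|\sum_qG(q)\gamma(q)|$ over these correlations. Our object of study is the *largest violation*
$$\mathrm{LV}(\psi)=\sup_G\frac{\beta_\psi(G)}{\beta(G)},$$
where the question sets are arbitrary.

**Remark 1.1.** The largest violation is invariant under local unitaries. It does not decrease when unentangled systems are given to existing or new players. It does depend on how the tensor factors are distributed among the players.

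For two players, $\mathrm{LV}(\psi)$ is at most Grothendieck's constant [22]. For three players it is unbounded [19], and Briët, Buhrman, Lee and Vidick [9] asked which kinds of entanglement can be responsible for this. They ruled out several standard families, among them all stabilizer states shared by *three* players. Their argument uses a normal form for such states which fails for four or more players.

### 1.1. Purpose of this work

We decide whether stabilizer states have bounded violation for every fixed number of players. They do not. This is already the case for the CSS states
$$\psi_C=|C|^{-1/2}\sum_{c\in C}|c_1\rangle\otimes\dots\otimes|c_k\rangle,$$
where $C$ is a *code*, that is, a subspace of a product $Y_1\times\dots\times Y_k$ of finite vector spaces over $\mathbb F=\mathbb F_p$.

Our second aim is to identify a property of $C$ that forces bounded violation. The property is that the local coordinates satisfy enough quadratic relations. For four players it typically holds after a small perturbation of the code. Together, the two results exhibit a transition between four and five players for a single random state.

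### 1.2. Outline of the method

For the upper bound, each quadratic relation provides local bases in which the correlation is an average of products. In a random such basis, any given vector is almost bounded. We truncate it and treat the remainder recursively. The difficulty is that several players may have a remainder, all depending on the same random basis. We control these terms by a numerical radius estimate.

For the lower bound, we let one player use an operator basis attached to a Lagrangian subspace $\Lambda$ of phase space. Cauchy–Schwarz and an inverse theorem turn any good classical strategy into a Lagrangian that is almost transversal to $\Lambda$ and almost invariant under many matrices built from the code. This Lagrangian depends on the code in an unknown way. However, there are few enough Lagrangians to exclude them all at once.

### 1.3. Notation

The prime $p$ is fixed and $\omega=\exp(2\pi i/p)$. Vector spaces over $\mathbb F$ come with coordinates and a dot product. Inner products are linear in the second variable.

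For $\gamma:Q_1\times\dots\times Q_k\to\mathbb C$, the projective norm $\|\gamma\|_\wedge$ is the least $K$ such that
$$\gamma(q)=K\,\mathbb E_\sigma\prod_iu_i(\sigma,q_i),\qquad|u_i|\le1,$$
for a random variable $\sigma$ with finitely many values. Under pointwise multiplication, these functions form a unital Banach algebra.

Let $\mathrm{LV}_{\mathbb C}(\psi)$ be the supremum of $\|\gamma\|_\wedge$ over the correlations (1.1) with arbitrary, not necessarily Hermitian, contractions. Then
$$2^{-k}\,\mathrm{LV}_{\mathbb C}(\psi)\le\mathrm{LV}(\psi)\le2^k\,\mathrm{LV}_{\mathbb C}(\psi).\tag{1.2}$$
For the second inequality, split each $u_i$ into real and imaginary parts. For the first, split each $O_i$ in the same way, and note that a Hermitian correlation has projective norm at most $\mathrm{LV}(\psi)$ by Hahn–Banach.

To a code $C$ we attach the multilinear form
$$T_C(f_1,\dots,f_k)=\sum_{c\in C}f_1(c_1)\cdots f_k(c_k).$$
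Its *Grothendieck constant* $K(C)$ is the supremum of $\|q\mapsto T_C(f_1(q_1),\dots,f_k(q_k))\|_\wedge$ over all finite families $f_i(q_i)$ in the unit balls of the spaces $\ell^2(Y_i)$. Clearly $K(C)\le|C|$. For $\psi=\psi_C$, the correlation (1.1) is the average over $c\in C$ of $T_C$ evaluated at the shifted rows $O_i(q_i)(c_i,c_i+\cdot)$. These have norm at most one, so
$$\mathrm{LV}_{\mathbb C}(\psi_C)\le K(C).\tag{1.3}$$

## 2. Hypotheses and main results

### 2.1. Standing hypotheses

**Assumption 2.1** (Random state). Let $N\ge2$ and $X=\mathbb F^N$. Call an $N\times N$ matrix $M$ *admissible* if $M$ and $M-I$ are invertible. We take $M$ uniformly distributed among admissible matrices.

We write $C_M=\{(x,y,x+y,x+My):x,y\in X\}$ and
$$\psi_M=p^{-N}\sum_{x,y\in X}|x\rangle\otimes|y\rangle\otimes|x+y\rangle\otimes|x+My\rangle,$$
regarded as a state of four players. For $1\le n<N$, split $X=X_0\oplus X_1$, where $X_0=\mathbb F^n$ consists of the first $n$ coordinates. Let $\psi_M^{(n)}$ be the same vector regarded as a state of five players, labelled $0,\dots,4$. Players $0$ and $1$ hold the parts $X_0$ and $X_1$ of the first register.

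A *quadratic relation* of a code $C$ is a tuple $B=(B_1,\dots,B_k)$ of symmetric bilinear forms $B_i$ on $Y_i$ such that $\sum_iB_i(c_i,c_i')=0$ for all $c,c'\in C$.

**Assumption 2.2** (Enough quadratic relations). For every $i$ and all non-zero $x,y\in Y_i$, some quadratic relation of $C$ satisfies $B_i(x,y)\ne0$.

### 2.2. Unbounded violation for five players

**Theorem 2.3** (Five players). *There are $c\in(0,1)$ and $n_0$, depending only on $p$, with the following property. Under Assumption 2.1, if $n_0\le n\le cN$, then with probability at least $1-32p^{-n}$,*
$$\mathrm{LV}\big(\psi_M^{(n)}\big)\ge p^{cn}.$$

The proof occupies Sections 4 and 5. Taking $n=\lfloor cN\rfloor$ and using Remark 1.1 gives the following.

**Corollary 2.4.** *For every prime $p$ there is $c'>0$ such that, for all $k\ge5$ and all large powers $d$ of $p$, some stabilizer state $\psi\in(\mathbb C^d)^{\otimes k}$ satisfies $\mathrm{LV}(\psi)\ge d^{c'}$.*

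Generalised Pauli operators alone cannot produce this violation. Their correlations in $\psi_C$ form the indicator of the subspace $C\times C^\perp$, which is an average of characters and so has projective norm one. In our construction, only player $0$ uses other operators.

### 2.3. Bounded violation

**Theorem 2.5** (Grothendieck inequality for codes). *Under Assumption 2.2,*
$$K(C)\le K_k:=2\,(2^{k+5}k)^k.$$
*Consequently $\mathrm{LV}(\psi_C)\le2^kK_k$.*

The bound depends neither on $p$ nor on the dimensions.

**Theorem 2.6** (Four players). *Under Assumption 2.1, for every $N\ge2$,*
$$\mathbb E\,\mathrm{LV}(\psi_M)\le2^8eK_4\,p.$$

Both theorems are proved in Section 3. Expanding the operators of player $0$ in the Pauli basis gives $\mathrm{LV}_{\mathbb C}(\psi_M^{(n)})\le p^{2n}\mathrm{LV}_{\mathbb C}(\psi_M)$. Hence the exponent in Theorem 2.3 has the right order in $n$.

### 2.4. Examples

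**Example 2.7** (Codes over an extension field). Let $\mathbb K$ be a finite extension of $\mathbb F$ and let $C_0\subset\mathbb K^k$ be $\mathbb K$-linear. Suppose that for each $i$ there is $\mu\in\mathbb K^k$ with
$$\mu_i\ne0,\qquad\sum_j\mu_jc_jc_j'=0\quad\text{for all }c,c'\in C_0.\tag{2.1}$$
Then $C_0^{\oplus m}$ satisfies Assumption 2.2 for every $m$. Indeed, given non-zero $x,y\in\mathbb K^m$, choose a $\mathbb K$-linear form $\ell$ vanishing at neither. The forms $B_j=\mathrm{Tr}_{\mathbb K/\mathbb F}(a\mu_j\ell(\cdot)\ell(\cdot))$ then work for a suitable $a\in\mathbb K$. So all tensor powers of $\psi_{C_0}$ have violation at most $2^kK_k$.

This covers all self-orthogonal codes. It also covers the repetition code, for which we recover the inequality of Blei [5] and Tonge [21] with a worse constant.

**Example 2.8** (Reed–Solomon states). Let $C_0$ consist of the values of the polynomials of degree less than $s$ at distinct points $a_1,\dots,a_k\in\mathbb K$. If $s\le k/2$, then (2.1) holds with $\mu_j=\prod_{l\ne j}(a_j-a_l)^{-1}$. If $s>k/2$, local Fourier transforms replace $C_0$ by its dual, a rescaled Reed–Solomon code of dimension $k-s$. Thus every Reed–Solomon state has violation at most $2^kK_k$.

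The case $s=2$ gives a Grothendieck inequality for the form counting $k$-term arithmetic progressions in $\mathbb F^m$, for $4\le k\le p$.

**Example 2.9** (Irreducible matrices). If $N\ge2$ and $M$ has irreducible characteristic polynomial, we may identify $X$ with $\mathbb F_{p^N}$ and $M$ with a scalar $a\notin\{0,1\}$. Then $C_M$ satisfies (2.1) with $\mu=(a-1,\ a-a^2,\ -a,\ 1)$, so $K(C_M)\le K_4$.

### 2.5. On the remaining case

With [9], Corollary 2.4 decides whether stabilizer states have bounded violation for every $k\ne4$. For $k=4$, Theorem 2.6 concerns the typical $\psi_M$ only. We do not know whether the violation is bounded over *all* four-player stabilizer states. We have not optimised the exponent $c$, which is very small.

### 2.6. Related literature

Unbounded tripartite violations were discovered by Pérez-García, Wolf, Palazuelos, Villanueva and Junge [19], who also proved that GHZ states have bounded violation. Briët and Vidick [10] obtained nearly optimal violations from a random state. Their game has as coefficients the expansion of the state in an operator basis, and we borrow this idea. They bound the classical bias by relaxing the strategies to Hilbert–Schmidt balls. For a stabilizer state this relaxation gives nothing, because every element of the stabilizer group saturates it. See [18] for a survey.

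The closest earlier work is [9]. It treats Schmidt states and tensor products of GHZ states shared by subsets of players, using the inequalities of Blei [5], Tonge [21] and Carne [11]. Three-player stabilizer states are of the second type by [8], and by [15] for qudits. The row argument behind (1.3) is also taken from [9]. To our knowledge, no family of stabilizer states with unbounded violation was known for any fixed $k$, and no dimension-free bound was known for general Reed–Solomon states.

The inequalities just cited, and those of [6], concern forms in which each argument depends on a subset of the summation variables. Theorem 2.5 allows linear combinations of these variables. Its hypothesis is a strong form of the square dependence of Gowers and Wolf [13]. Gowers norms were applied to XOR games in [3], in order to bound the advantage for certain classes of games.

Several ingredients of our proofs are known:

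- The truncation argument is classical in proofs of Grothendieck's inequality; see [6].
- The fourth moment bound in Lemma 3.2 is the computation showing that mutually unbiased bases form 2-designs [14].
- Proposition 4.2 is due, for qubits, to [1, 2, 4, 17]. We include a proof valid for all $p$.
- Replacing a function by a dual function, as in Proposition 4.5, is a standard device, called stashing in [16].

### 2.7. Plan of the paper

Section 3 proves the two upper bounds. Section 4 constructs the five-player game and reduces Theorem 2.3 to a statement about random matrices, which is proved in Section 5. Appendix A contains the proof of the inverse theorem.

## 3. Grothendieck inequality for codes and the four-player bound

### 3.1. Averages of sparse products

**Lemma 3.1.** *Let $B$ be a random variable with finitely many values and let $m\ge1$. Suppose that $|v_i(B,q_i)|\le1$ and $\mathbb E|v_i(B,q_i)|\le\rho$ for all $i\le m$ and $q_i\in Q_i$. Then*
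$$\Big\|q\mapsto\mathbb E\prod_{i=1}^mv_i(B,q_i)\Big\|_\wedge\le4em\rho.$$

*Proof.* The Bohnenblust–Karlin theorem [7] states that in a complex unital Banach algebra, $\|\gamma\|\le e\sup_\varphi|\varphi(\gamma)|$, where $\varphi$ ranges over the linear forms with $\|\varphi\|=\varphi(1)=1$. Fix such a $\varphi$ and a value of $B$, and define the polynomial
$$g(z_1,\dots,z_m)=1-\varphi\Big(\prod_i\big(1-|v_i|+z_iv_i\big)\Big).$$
If $|z_i|\le1$, the $i$-th factor is a function of $q_i$ alone of modulus at most one. Hence $\operatorname{Re}g\ge0$ on the closed polydisc. The coefficient of $z_1\cdots z_m$ in $g$ is the mean of $2\operatorname{Re}g\cdot\overline{z_1\cdots z_m}$ over the torus, so
$$|\varphi(v_1\cdots v_m)|\le2\operatorname{Re}g(0).$$

Similarly, $h(z)=\operatorname{Re}\big(1-\varphi(\prod_i(1-|v_i|+z|v_i|))\big)$ is harmonic and non-negative on the unit disc, and $h(0)=\operatorname{Re}g(0)$. As $s\uparrow1$,
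$$h(s)=(1-s)\sum_i\operatorname{Re}\varphi(|v_i|)+O\big((1-s)^2\big).$$
Harnack's inequality $h(0)\le\frac{1+s}{1-s}h(s)$ therefore gives
$$|\varphi(v_1\cdots v_m)|\le4\sum_i\operatorname{Re}\varphi(|v_i|).$$
Averaging over $B$ and using $\|\mathbb E|v_i|\|_\wedge\le\rho$, we get $|\varphi(\mathbb E\prod_iv_i)|\le4m\rho$. ∎

### 3.2. Proof of Theorem 2.5

Let $B$ be uniform in the vector space of quadratic relations of $C$. The spaces $L^2(Y_i)$ and $L^4(Y_i)$ refer to the uniform probability measure.

**Lemma 3.2.** *Under Assumption 2.2, there are unitary maps $F_B:\ell^2(Y_i)\to L^2(Y_i)$ such that, for every $B$,*
$$T_C(f_1,\dots,f_k)=\mathbb E_{\xi\in C^\perp}\prod_iF_Bf_i(\xi_i),\tag{3.1}$$
*and such that $\mathbb E_B\|F_Bf\|_{L^4}^4\le2\|f\|_2^4$ for every $f\in\ell^2(Y_i)$.*

*Proof.* We first find unimodular functions $\phi_i$ on $Y_i$ with
$$\phi_i(x+y)=\phi_i(x)\phi_i(y)\,\omega^{B_i(x,y)},\qquad\prod_i\phi_i(c_i)=1\quad(c\in C).$$
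For odd $p$, take $\phi_i(x)=\omega^{B_i(x,x)/2}$. For $p=2$, lift $B_i$ to a symmetric integer matrix and $x$ to an integer vector, and take $\phi_i(x)=(\sqrt{-1})^{x^TB_ix}$. This is well defined and satisfies the first identity. The product $\prod_i\phi_i$ is then a character of $C$. We extend this character to $\prod_iY_i$ and divide each $\phi_i$ by the corresponding factor.

Set $F_Bf(\xi)=\sum_xf(x)\phi_i(x)\omega^{\xi\cdot x}$. This map is unitary, and (3.1) follows from the orthogonality of characters. Moreover,
$$\|F_Bf\|_{L^4}^4=\sum_{x,y,z}f(z)\overline{f(z+x)}\,\overline{f(z+y)}f(z+x+y)\,\omega^{B_i(x,y)}.$$
By Assumption 2.2, averaging over $B$ removes all terms in which both $x$ and $y$ are non-zero. The remaining terms sum to $2\|f\|_2^4-\sum_z|f(z)|^4$. ∎

*Proof of Theorem 2.5.* Let $K=K(C)<\infty$ and $\lambda=2^{k+5}k$. For $\|f\|_2\le1$, write $f=f^\flat_B+f^\sharp_B$, where $F_Bf_B^\sharp=F_Bf\cdot1_{\{|F_Bf|>\lambda\}}$. By Lemma 3.2,
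$$|F_Bf_B^\flat|\le\lambda,\qquad\|f_B^\sharp\|_2\le1,\qquad\mathbb E_B\|f_B^\sharp\|_2\le\sqrt2/\lambda.\tag{3.2}$$

Take finite families $f_i=f_i(q_i)$ in the unit balls. For $J\subset\{1,\dots,k\}$, let $\gamma_J(q)$ be the average over $B$ of $T_C$ evaluated at $f^\sharp_{i,B}$ for $i\in J$ and at $f_i$ for $i\notin J$. Expanding $f^\flat=f-f^\sharp$ gives
$$T_C(f_1,\dots,f_k)=\mathbb E_B\,T_C(f^\flat_{1,B},\dots,f^\flat_{k,B})-\sum_{J\ne\emptyset}(-1)^{|J|}\gamma_J.$$
By (3.1) and (3.2), the first term on the right has projective norm at most $\lambda^k$.

Now apply the definition of $K$ to the finite families consisting of all the non-zero vectors $f_i(q_i)$ and $f^\sharp_{i,B}(q_i)$, after normalising them. For arguments $g_i$ among these vectors we obtain a single representation
$$T_C(g_1,\dots,g_k)=K\,\mathbb E_\sigma\prod_iu_i(\sigma,g_i),\qquad|u_i(\sigma,g_i)|\le\|g_i\|_2,$$
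which we extend by $u_i(\sigma,0)=0$. Therefore
$$\gamma_J(q)=K\,\mathbb E_\sigma\Big[\Big(\mathbb E_B\prod_{i\in J}u_i\big(\sigma,f^\sharp_{i,B}(q_i)\big)\Big)\prod_{i\notin J}u_i\big(\sigma,f_i(q_i)\big)\Big].$$
For fixed $\sigma$ and $J\ne\emptyset$, Lemma 3.1 applies to the inner average with $\rho=\sqrt2/\lambda$. Since $4\sqrt2e<16$, we get $\|\gamma_J\|_\wedge\le16kK/\lambda$. Summing over $J$ and taking the supremum over the families gives $K\le\lambda^k+K/2$. The bound on $\mathrm{LV}(\psi_C)$ follows from (1.2) and (1.3). ∎

### 3.3. Proof of Theorem 2.6

**Lemma 3.3.** *For codes $C,C'$ in the same product space, $K(C)\le[C:C\cap C']\,K(C')$.*

*Proof.* The function $1_C$ is a sum of $[C:C\cap C']$ translates of
$$1_{C\cap C'}(x)=1_{C'}(x)\,\mathbb E_{\xi\in C^\perp}\prod_i\omega^{\xi_i\cdot x_i}.$$
The translations and the characters can be absorbed into the $f_i$ without changing their norms. ∎

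**Lemma 3.4.** *Let $N\ge2$ and let $M$ be uniform among all $N\times N$ matrices. Then $M$ is admissible with probability at least $1/16$. Moreover, one can associate to $M$ a matrix $M'$ with irreducible characteristic polynomial so that $\mathbb E\,p^{\operatorname{rank}(M-M')}\le ep$.*

*Proof.* Fix $v_1\ne0$. Given independent vectors $v_1,\dots,v_j$ with $j<N$, reveal $Mv_j$, which is uniform given the past. If it lies outside their span, put $v_{j+1}=Mv_j$. Otherwise say that a *break* occurs, and choose $v_{j+1}$ outside the span by a fixed rule. The breaks are independent, with probabilities $p^{j-N}$.

Let $M'v_j=v_{j+1}$ for $j<N$, and choose $M'v_N$ so that the characteristic polynomial of $M'$ is irreducible. The rank of $M-M'$ is at most one plus the number of breaks. Hence
$$\mathbb E\,p^{\operatorname{rank}(M-M')}\le p\prod_{j\ge1}\big(1+(p-1)p^{-j}\big)\le ep.$$

No break occurs with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$. On this event, the characteristic polynomial of $M$ is uniform among monic polynomials of degree $N$. It then vanishes at neither $0$ nor $1$ with probability $(1-1/p)^2\ge1/4$. ∎

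*Proof of Theorem 2.6.* The index of $C_M\cap C_{M'}$ in $C_M$ is $p^{\operatorname{rank}(M-M')}$. By (1.2), (1.3), Lemma 3.3 and Example 2.9,
$$\mathrm{LV}(\psi_M)\le16K_4\,p^{\operatorname{rank}(M-M')}.$$
Conditioning on admissibility multiplies the expectation in Lemma 3.4 by at most $16$. ∎

## 4. Proofs concerning five players

In Sections 4.2 and 4.3, $M$ is a fixed admissible matrix and $d=p^N$.

### 4.1. Phase space

The phase space of a vector space $Y$ is $V(Y)=Y\times Y$, with the symplectic form
$$[(u,\xi),(u',\xi')]=\xi'\cdot u-\xi\cdot u'.$$
A subspace is *isotropic* if the form vanishes on it, and *Lagrangian* if moreover it has $|Y|$ elements. The generalised Pauli operators on $\ell^2(Y)$ are
$$W(u,\xi)h(y)=\omega^{\xi\cdot y}h(y+u).$$
They are unitary, form an orthogonal basis for the Hilbert–Schmidt product, and satisfy $W(w)W(z)=\omega^{[w,z]}W(z)W(w)$.

For a unit vector $h$, put
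$$P_h(w)=|\langle h,W(w)h\rangle|^2,\qquad U(h)=|Y|^{-1}\sum_wP_h(w)^2.$$
If $\rho$ is the projection onto $h$, then $P_h(w)=\operatorname{tr}(\rho W(w)\rho W(w)^*)$. Expanding $\rho$ in the Pauli basis gives
$$P_h(w)=|Y|^{-1}\sum_zP_h(z)\,\omega^{[w,z]}.\tag{4.1}$$
In particular $\sum_zP_h(z)=|Y|$, and $U(h)\le1$. Both $P$ and $U$ are multiplicative under tensor products.

Let $I$ be isotropic. The operators $W(w)$, $w\in I$, commute, and the ratio of two joint eigenvalue functions is a character of $I$. Fixing one of these functions, we label the joint eigenprojections $\Pi_\chi$ by linear forms $\chi\in I^*$. The operator $W(z)$ maps the range of $\Pi_\chi$ onto that of $\Pi_{\chi+\chi_z}$, where $\chi_z=[\cdot,z]|_I$. So every label occurs, with rank $|Y|/|I|$.

When $I$ is Lagrangian, the unit joint eigenvectors are the *stabilizer states* of $I$. They satisfy $P_h=1_I$.

**Lemma 4.1.** *Let $I$ be isotropic, let $h$ be a unit vector and put $m_\chi=\|\Pi_\chi h\|^2$. For every $z\in V(Y)$,*
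$$\sum_{w\in z+I}P_h(w)\le|I|\sum_\chi m_\chi\,m_{\chi+\chi_z}.$$

*Proof.* For $w\in I$ we have $P_h(z+w)=|\sum_\chi\omega^{\chi(w)}\langle h,W(z)\Pi_\chi h\rangle|^2$. Apply Parseval's identity on $I$, and then the bound $|\langle h,W(z)\Pi_\chi h\rangle|^2\le m_\chi m_{\chi+\chi_z}$. ∎

The following inverse theorem is proved in Appendix A.

**Proposition 4.2.** *There is $\kappa\ge1$, depending only on $p$, such that every unit vector $h$ with $U(h)\ge\theta>0$ satisfies $|\langle h,\phi\rangle|\ge(\theta/2)^\kappa$ for some stabilizer state $\phi$.*

### 4.2. Construction of the game

From now on $Y=X\times X$ and $Y_j=X_j\times X_j$ for $j=0,1$. We regard an operator on $\ell^2(X)$ as the vector of its matrix entries in $\ell^2(Y)$, and likewise for $X_j$. Then $V(Y)=V_0\oplus V_1$, where $V_j=V(Y_j)$.

An element of $V_0$ is a quadruple $(u_1,u_2,\xi_1,\xi_2)$ of vectors in $\mathbb F^n$. We view it as an $n\times4$ matrix, so that $V_0=\mathbb F^n\otimes\mathbb F^4$. The space $\mathbb F^4$ of rows is the orthogonal sum of two symplectic planes $E_1$ and $E_2$, where $E_j$ carries the coordinates $(u_j,\xi_j)$.

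There are fewer than $p^3$ linear maps $E_1\to E_2$ of determinant $-1$, and the graph of each is Lagrangian in $\mathbb F^4$. Assign these maps to the $n$ rows in cyclic order. Let $\Lambda\subset V_0$ consist of the matrices each of whose rows lies in the graph assigned to it. Then $\Lambda$ is Lagrangian and meets $\mathbb F^n\otimes E_1$ only in $0$.

A subspace $\tau\subset\mathbb F^4$ contained in neither $E_1$ nor $E_2$ has a vector with two non-zero components, and this vector lies in one of the graphs. For every such $\tau$,
$$\dim\big(\Lambda\cap(\mathbb F^n\otimes\tau)\big)\ge\lfloor n/p^3\rfloor.\tag{4.2}$$

Let $(b_\chi)_{\chi\in\Lambda^*}$ be an orthonormal basis of $\ell^2(Y_0)$ made of stabilizer states of $\Lambda$. The function $P_{b_\chi}$ vanishes on $(\mathbb F^n\otimes E_1)\setminus\{0\}$. Regarding $b_\chi$ as an operator, this says that $\operatorname{tr}(b_\chi^*W(v)b_\chi)=0$ for all non-zero $v\in V(X_0)$. Hence $b_\chi b_\chi^*$ is scalar and $p^{n/2}b_\chi$ is unitary.

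Player $0$ receives a question $\chi$ and uses the operator $p^{n/2}b_\chi$. Each other player receives a point $v$ of the phase space of their register and uses $W(v)$. Let $\gamma$ be the resulting correlation (1.1) in the state $\psi_M^{(n)}$.

Let $M$ act diagonally on $Y=X\times X$, and put
$$T(f_1,f_2,f_3,f_4)=\sum_{x,y\in Y}f_1(x)f_2(y)f_3(x+y)f_4(x+My).$$
Call $h_0\in\ell^2(Y_0)$ *flat* if $|\langle b_\chi,h_0\rangle|^2=1/|Y_0|$ for all $\chi$. By Lemma 4.1, a flat vector satisfies
$$\sum_{w\in z+\Lambda}P_{h_0}(w)\le1\qquad(z\in V_0).\tag{4.3}$$

**Lemma 4.3.** *Let $\eta$ be the maximum of $|T(h_0\otimes h_1,h_2,h_3,h_4)|$ over unit vectors $h_0,\dots,h_4$ with $h_0$ flat. Then $\eta\,\mathrm{LV}_{\mathbb C}(\psi_M^{(n)})\ge1$.*

*Proof.* Let $d_i$ be the dimension of player $i$, so that $\prod_id_i=d^4$. Each player uses an orthogonal basis of $d_i^2$ unitaries. Parseval's identity for the projection onto $\psi_M$ gives $\sum_q|\gamma(q)|^2=d^4$. By the definition of the projective norm,
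$$d^4\le\|\gamma\|_\wedge\max_{|u_i|\le1}\Big|\sum_q\gamma(q)\prod_iu_i(q_i)\Big|,$$
and the maximum is attained at unimodular functions $u_i$.

For such functions, $Z_i=\sum_{q_i}u_i(q_i)O_i(q_i)$ has Hilbert–Schmidt norm $d_i^{3/2}$. So the $h_i=d_i^{-3/2}Z_i$ are unit vectors, and $h_0$ is flat. The last sum over $q$ equals
$$\big\langle\psi_M,(Z_0\otimes\dots\otimes Z_4)\psi_M\big\rangle=d^{-2}\,T(Z_0\otimes Z_1,Z_2,Z_3,Z_4)=d^4\,T(h_0\otimes h_1,h_2,h_3,h_4).$$
The claim follows. ∎

### 4.3. From classical strategies to almost invariant Lagrangians

For a square matrix $A$, define on the corresponding phase space
$$\widetilde A(u_1,u_2,\xi_1,\xi_2)=(Au_1,Au_2,A^T\xi_1,A^T\xi_2).$$
Define also the invertible maps of $V(Y)$
$$\alpha_1(u,\xi)=(-u,M^T\xi),\qquad\alpha_2(u,\xi)=(-M^{-1}u,\xi).$$
They satisfy $\alpha_2^{-1}\alpha_1=\widetilde M$.

**Lemma 4.4.** *For unit vectors $f_1,\dots,f_4$ and $j=1,2$,*
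$$|T(f_1,\dots,f_4)|^4\le|Y|^{-1}\sum_wP_{f_1}(w)P_{f_2}(\alpha_jw).\tag{4.4}$$
*In particular, $|T(f_1,\dots,f_4)|^8\le U(f_1)U(f_2)$.*

*Proof.* Write $\Delta_uf(x)=\overline{f(x)}f(x+u)$ and $\widehat f(\xi)=\sum_xf(x)\omega^{\xi\cdot x}$, so that $|\widehat{\Delta_uf}(\xi)|^2=P_f(u,\xi)$. Removing $f_3$ by Cauchy–Schwarz and applying Fourier inversion, we get
$$\begin{aligned}|T|^2&\le\sum_{u,x,y}\Delta_uf_1(x)\,\Delta_{-u}f_2(y)\,\Delta_{(I-M)u}f_4(x+My)\\&=|Y|^{-1}\sum_{u,\xi}\widehat{\Delta_uf_1}(\xi)\,\widehat{\Delta_{-u}f_2}(M^T\xi)\,\widehat{\Delta_{(I-M)u}f_4}(-\xi).\end{aligned}$$
Since $I-M$ is invertible, the squared moduli of the last factor sum to $|Y|$. Another use of Cauchy–Schwarz proves (4.4) for $j=1$.

Removing $f_4$ instead gives
$$|T|^2\le|Y|^{-1}\sum_{u,\xi}\widehat{\Delta_uf_1}(\xi)\,\widehat{\Delta_{-M^{-1}u}f_2}(\xi)\,\widehat{\Delta_{(I-M^{-1})u}f_3}(-\xi),$$
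and the case $j=2$ follows in the same way. The last assertion is Cauchy–Schwarz applied to (4.4). ∎

The *defect* of a subspace $L$ under a linear map $S$ is
$$\operatorname{def}(L,S)=\dim(L+SL)-\dim L.$$
It equals the codimension of $\{w\in L:Sw\in L\}$ in $L$. Hence $\operatorname{def}(L,SS')\le\operatorname{def}(L,S)+\operatorname{def}(L,S')$.

Let $M_{ij}:X_j\to X_i$ be the blocks of $M$, and define the $n\times n$ matrices
$$A_a=M_{01}M_{11}^aM_{10},\qquad a\ge0.$$

**Proposition 4.5.** *There is $\kappa_1$, depending only on $p$, such that the following holds with $\delta=4\kappa_1\log_p(2/\eta)$. Some Lagrangian $L\subset V_0$ satisfies*
$$\dim(L\cap\Lambda)\le2\delta,\qquad\operatorname{def}(L,\widetilde A_a)\le2(a+2)\delta\quad\text{for all }a\ge0.$$

*Proof.* **Step 1: replacement by stabilizer states.** Suppose that $|T(h_0\otimes h_1,h_2,h_3,h_4)|\ge\theta>0$ for unit vectors $h_i$, and fix $j\in\{0,1,2\}$. As a function of $h_j$, the form equals $\langle g,h_j\rangle$ for some $g$ with $\|g\|\ge\theta$. At $g/\|g\|$ it takes the value $\|g\|$. Lemma 4.4, the multiplicativity of $U$ and the bound $U\le1$ then give $U(g/\|g\|)\ge\theta^8$. By Proposition 4.2, we can replace $h_j$ by a stabilizer state so that the modulus of the form is at least $\theta(\theta^8/2)^\kappa$.

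Start from vectors attaining $\eta$. Replace first $h_2$, then $h_1$, then $h_0$. Denote the Lagrangians of the new vectors by $L_2\subset V(Y)$, $L'\subset V_1$ and $L\subset V_0$ respectively. For a suitable $\kappa_1$, we have $|T|\ge(\eta/2)^{\kappa_1}$ at every stage, that is, $|T|^4\ge p^{-\delta}$.

**Step 2: use of flatness.** Put $H=\alpha_1^{-1}L_2$. After the first replacement $h_0$ is still flat, and (4.4) gives
$$p^{-\delta}\le|Y|^{-1}\sum_{(w_0,w_1)\in H}P_{h_0}(w_0)P_{h_1}(w_1).$$
Regard $\Lambda$ as a subspace of $V_0\oplus V_1$. On a coset of $H\cap\Lambda$, the component $w_1$ is constant and $w_0$ stays in one coset of $\Lambda$. By (4.3), each coset contributes at most $1$ to the sum. Since $|H|=|Y|$, we obtain
$$\dim(H\cap\Lambda)\le\delta.\tag{4.5}$$

**Step 3: almost invariance.** Put $L_1=L\oplus L'$, and note that $\alpha_2^{-1}L_2=\widetilde MH$. After all three replacements, the two cases of (4.4) give
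$$|L_1\cap H|\ge p^{-\delta}|Y|,\qquad|L_1\cap\widetilde MH|\ge p^{-\delta}|Y|.$$
The spaces $L_1$, $H$ and $\widetilde MH$ each have $|Y|$ elements. The first inequality and (4.5) therefore give $\dim(L\cap\Lambda)\le2\delta$. The two inequalities together show that $\{w\in H:w\in L_1,\ \widetilde Mw\in L_1\}$ has codimension at most $2\delta$ in $H$, and hence also in $L_1$. Thus $\operatorname{def}(L_1,\widetilde M)\le2\delta$.

The projections $\pi_0,\pi_1$ onto $V_0,V_1$ preserve $L_1$. Consequently $L_1$ has defect at most $2(a+2)\delta$ under
$$\pi_0\widetilde M\pi_1(\widetilde M\pi_1)^a\widetilde M\pi_0.$$
This map vanishes on $V_1$. On $V_0$ it acts on the $u$-coordinates by $A_a$, and on the $\xi$-coordinates by $M_{10}^T(M_{11}^T)^aM_{01}^T=A_a^T$. The defect of $L_1$ under this map is therefore $\operatorname{def}(L,\widetilde A_a)$. ∎

### 4.4. Proof of Theorem 2.3

Set $\varepsilon=1/(6p^3)$ and $t=900/\varepsilon^2$. The next statement is proved in Section 5.

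**Proposition 4.6.** *Let $n$ be large in terms of $p$ and let $N\ge(t+2)n$. Under Assumption 2.1, the following holds with probability at least $1-32p^{-n}$. Every Lagrangian $L\subset V_0$ with $\dim(L\cap\Lambda)\le\varepsilon n$ satisfies $\operatorname{def}(L,\widetilde A_a)\ge\varepsilon n/40$ for some $0\le a<t$.*

On this event, consider the Lagrangian of Proposition 4.5. Either $2\delta>\varepsilon n$, or $2(a+2)\delta\ge\varepsilon n/40$ for some $a<t$. In both cases $\delta\ge\varepsilon n/(80(t+1))$, so
$$\eta\le2p^{-c_1n},\qquad c_1=\frac{\varepsilon}{320\,\kappa_1(t+1)}.$$
Lemma 4.3 and (1.2) give $\mathrm{LV}(\psi_M^{(n)})\ge2^{-6}p^{c_1n}$. The theorem follows with $c=\min(c_1/2,\,1/(t+2))$ and $n_0$ large. ∎

## 5. About almost invariant Lagrangians of random matrices

Throughout this section $n$ is large in terms of $p$, and $r=\lfloor\varepsilon n/18\rfloor$.

### 5.1. Vectors of large type

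Let $R,R'\subset\mathbb F^n$ be subspaces and let $w=(u_1,u_2,\xi_1,\xi_2)\in V_0$. Let $\ell\subset\mathbb F^2$ be the smallest subspace such that $(u_1,u_2)$, reduced modulo $R$, lies in $(\mathbb F^n/R)\otimes\ell$. Define $\ell'$ in the same way from $(\xi_1,\xi_2)$ and $R'$. We call $\tau=\ell\oplus\ell'\subset\mathbb F^4$ the *type* of $w$ modulo $(R,R')$.

**Lemma 5.1.** *Let $L\subset V_0$ be Lagrangian with $\dim(L\cap\Lambda)\le\varepsilon n$, and let $\dim R,\dim R'\le2r$. Then some $w\in L$ has a type $\tau$ for which $L\cap(\mathbb F^n\otimes\tau)$ has codimension at least $\varepsilon n$ in $\mathbb F^n\otimes\tau$.*

*Proof.* Suppose not, and let $\tau^*$ be the sum of the types of all $w\in L$. It is already the sum of at most four of them. So $L\cap(\mathbb F^n\otimes\tau^*)$ has codimension less than $4\varepsilon n$ in $\mathbb F^n\otimes\tau^*$.

By the definition of types, $L\subset(\mathbb F^n\otimes\tau^*)+(R\times R\times R'\times R')$. Thus $2n\le n\dim\tau^*+8r$, which forces $\dim\tau^*\ge2$.

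If $\tau^*$ were $E_1$ or $E_2$, then $\mathbb F^n\otimes\tau^*$ would be a symplectic space of dimension $2n$. The isotropic space $L$ would meet it in codimension at least $n>4\varepsilon n$, which is impossible. So (4.2) applies to $\tau^*$, and
$$\dim(L\cap\Lambda)\ge\lfloor n/p^3\rfloor-4\varepsilon n>\varepsilon n.$$
This is a contradiction. ∎

### 5.2. One random matrix

**Lemma 5.2.** *Let $L$ be as in Lemma 5.1 and let $A$ be a uniform $n\times n$ matrix. Then*
$$\mathbb P\big(\operatorname{def}(L,\widetilde A)<\varepsilon n/40\big)\le p^{-\varepsilon^2n^2/100}.$$

*Proof.* Choose $w_1,\dots,w_r\in L$ recursively, without reference to $A$. Let $R_j$ and $R_j'$ be spanned by the $u$-components and the $\xi$-components of $w_1,\dots,w_{j-1}$ respectively. Let $w_j$, of type $\tau_j$ modulo $(R_j,R_j')$, be given by Lemma 5.1.

Condition on the restriction of $A$ to $R_j$ and of $A^T$ to $R_j'$. These determine $\widetilde Aw_1,\dots,\widetilde Aw_{j-1}$. The vector $\widetilde Aw_j$ is then uniform on a coset of
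$$J_j=\{\widetilde Dw_j:\ DR_j=0,\ D^TR_j'=0\}\subset\mathbb F^n\otimes\tau_j.$$

We claim that $J_j$ has codimension at most $8j$ in $\mathbb F^n\otimes\tau_j$. Write $\tau_j=\ell\oplus\ell'$ and choose bases $(l_a)$ of $\ell$ and $(l'_b)$ of $\ell'$. Modulo $(R_j,R_j')$ we have
$$w_j=\sum_ax_a\otimes l_a+\sum_by_b\otimes l_b'.$$
By minimality of the type, the $x_a$ are independent modulo $R_j$ and the $y_b$ are independent modulo $R_j'$. Choose vectors $x_a^*\in R_j^\perp$ dual to the $x_a$, and $y_b^*\in(R_j')^\perp$ dual to the $y_b$. Given any
$$s_a\in\big(R_j'+\operatorname{span}\{y_b\}\big)^\perp,\qquad s_b'\in\big(R_j+\operatorname{span}\{x_a\}\big)^\perp,$$
the matrix $D=\sum_as_a(x_a^*)^T+\sum_by_b^*(s_b')^T$ satisfies
$$DR_j=0,\qquad D^TR_j'=0,\qquad Dx_a=s_a,\qquad D^Ty_b=s_b'.$$
There are at most four vectors $s_a,s_b'$, and each ranges over a subspace of codimension at most $2j$. This proves the claim.

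Say that step $j$ *fails* if $\widetilde Aw_j\in L+\operatorname{span}\{\widetilde Aw_i:i<j\}$. Modulo this space, $J_j$ has dimension at least $\varepsilon n-9j\ge\varepsilon n/2$. So step $j$ fails with probability at most $p^{-\varepsilon n/2}$, conditionally on the earlier steps.

The defect is at least the number of steps that do not fail. For large $n$, a defect below $\varepsilon n/40$ therefore requires at least $r/2$ failures. This has probability at most $2^rp^{-\varepsilon nr/4}\le p^{-\varepsilon^2n^2/100}$. ∎

### 5.3. Proof of Proposition 4.6

First let $M$ be uniform among all $N\times N$ matrices. Let $e_1,\dots,e_n$ be the standard basis of $X_0$. Reveal the $tn$ vectors
$$M_{11}^aM_{10}e_j,\qquad0\le a<t,\quad1\le j\le n,$$
in order of increasing $a$. As long as those already revealed are independent, the next one is uniform in $X_1$. Indeed, it is either a new column of $M_{10}$, or the image under $M_{11}$ of a vector outside the subspace on which $M_{11}$ has been revealed. The $tn$ vectors are therefore independent, except with probability at most
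$$\sum_{i<tn}p^{i-(N-n)}\le p^{-n}.$$

Condition on $M_{10}$ and $M_{11}$ for which they are independent. Since $M_{01}$ is uniform, the matrices $A_0,\dots,A_{t-1}$ are independent and uniform. A Lagrangian of $V_0$ is spanned by $2n$ vectors, so there are at most $p^{8n^2}$ Lagrangians. By Lemma 5.2, the probability that one of them violates the conclusion is at most
$$p^{8n^2}\,p^{-t\varepsilon^2n^2/100}=p^{-n^2}.$$
The total probability of failure is at most $2p^{-n}$. By Lemma 3.4, conditioning on admissibility multiplies it by at most $16$. ∎

## Appendix A. Proof of Proposition 4.2

We use two results on a non-empty subset $S$ of a finite vector space over $\mathbb F$, with a parameter $K\ge2$. Let $\mathcal E(S)$ be the number of solutions of $w_1+w_2=w_3+w_4$ in $S$.

- *Balog–Szemerédi–Gowers* [20, Section 2.5]. If $\mathcal E(S)\ge|S|^3/K$, then some $S'\subset S$ satisfies $|S'|\ge K^{-O(1)}|S|$ and $|S'+S'|\le K^{O(1)}|S'|$.
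- *Polynomial Freiman–Ruzsa* [12, Theorem 1.1]. If $|S+S|\le K|S|$, then $S$ is covered by $(2K)^{O(p^3)}$ cosets of a subspace with at most $|S|$ elements.

Let $S=\{w:P_h(w)\ge\theta/2\}$. Since $\sum_wP_h(w)=|Y|$ and $P_h\le1$, the hypothesis $U(h)\ge\theta$ gives
$$\frac\theta2|Y|\le\sum_{w\in S}P_h(w)\le|S|\le\frac2\theta|Y|.$$
Put $\Sigma(z)=\sum_{w\in S}\omega^{[w,z]}$. By (4.1) and Jensen's inequality for the probability distribution $P_h/|Y|$,
$$\Big(\sum_{w\in S}P_h(w)\Big)^4\le|Y|^{-1}\sum_zP_h(z)|\Sigma(z)|^4\le|Y|^{-1}\sum_z|\Sigma(z)|^4=|Y|\,\mathcal E(S).$$
Hence $\mathcal E(S)\ge(\theta/2)^7|S|^3$. The two quoted results provide a subspace $H$ with $|H|\le2|Y|/\theta$ and a point $z$ such that
$$\sum_{w\in z+H}P_h(w)\ge\theta_1|Y|,\qquad\theta_1=(\theta/2)^{\kappa_0},$$
where $\kappa_0$ depends only on $p$.

Let $I$ be a maximal isotropic subspace of $H$. By maximality, the map $w\mapsto\chi_w$ has kernel $I$ on $H$. So the cosets of $I$ in $z+H$ give distinct shifts in Lemma 4.1. Summing that lemma over these cosets and using $\sum_\chi m_\chi=1$, we obtain both
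$$\theta_1|Y|\le|I|\qquad\text{and}\qquad\theta_1|Y|\le|H|\max_\chi m_\chi.$$
Thus some $\Pi_\chi$, of rank $|Y|/|I|\le1/\theta_1$, satisfies $\|\Pi_\chi h\|^2\ge\theta_1\theta/2$.

Extend $I$ to a Lagrangian. The range of $\Pi_\chi$ has an orthonormal basis consisting of stabilizer states of this Lagrangian. One of them satisfies $|\langle h,\phi\rangle|^2\ge\theta_1^2\theta/2$, which proves the proposition with $\kappa=\kappa_0+1$. ∎
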